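# Dynamic screening of interacting defects and the absolute intensity of 1/f noise in hydrogenated amorphous silicon

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fine, Bakker and Dijkhuis traced the $1/f$ noise of a-Si:H films to the fluctuating Coulomb potential of deep defects. They treated the defects as independent and gave each an estimated screening radius. Here the noise is obtained from the master equation of interacting defects, without either approximation. We prove that it is given by a linear, dynamically screened response, with an explicit error bound proportional to the ratio of the Bjerrum length to the defect spacing. The proportionality constant does not depend on the size or shape of the sample, the defect levels or the activation barriers. For a sandwich structure of any thickness, the spectrum follows in closed form, with no screening radius left to estimate. The earlier bulk formula for the integrated intensity turns out to fail by an unbounded factor in thick films.

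## 1. Introduction

Fluctuators with broadly distributed activation energies explain the shape of $1/f$ spectra [4], but not their magnitude. For $n$-$i$-$n$ films of a-Si:H, Fine, Bakker and Dijkhuis [1,2] supplied the missing mechanism: defects capture and emit electrons, and their potential modulates the density of conduction electrons. The main results of Ref. [1] are

$$
\frac{S_V(f)}{V^2}\approx\frac{8\pi^2e^4r_s^4D(\mu)}{\epsilon^2V_r\,\Delta E_B}\,\frac1f,
\qquad
\int_0^\infty\frac{S_V}{V^2}\,df=\frac{16\pi^2e^4r_s^4D(\mu)}{\epsilon^2k_BT\,V_r}. \tag{1}
$$

Here $D(\mu)$ is the density of defect states at the chemical potential, $V_r$ the volume of the resistivity layer, $\Delta E_B$ the width of the barrier distribution, and $r_s$ the screening radius.

The derivation of Eq. (1) has an internal difficulty. The defects are taken to fluctuate independently, yet they screen each other, which they can do only by being correlated. The screening is also as slow as the noise. These effects are absorbed into an estimate of $r_s$, which enters to the fourth power.

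In this work we keep the interaction in the kinetics and bound the error of the resulting formula. The bound does not require weak screening.

## 2. Model of the film

The sample is a region $\Omega$ with dielectric constant $\epsilon$, bounded by grounded contacts. Its Dirichlet Green function satisfies $0\le G(\mathbf r,\mathbf r')\le1/|\mathbf r-\mathbf r'|$. A finite number of defects at positions $\mathbf r_i$ have occupations $n_i\in\{0,1\}$. In units of $k_BT$ their interaction is

$$
J_{ij}=\ell\,G(\mathbf r_i,\mathbf r_j),\qquad J_{ii}=0,\qquad \ell=\frac{e^2}{\epsilon k_BT}.
$$

As in Ref. [1], the conduction electrons equilibrate instantly with the contacts. Their density is then proportional to $e^{-U(\mathbf r)}$, where $U(\mathbf r)=\ell\sum_jG(\mathbf r,\mathbf r_j)n_j$. An empty defect captures an electron at the rate

$$
b_i(n)=c_i\exp\Big(-\sum_jJ_{ij}n_j\Big),
$$

and we write $B_i=(1-n_i)b_i$. A smooth potential shifts a level and its barrier together, so the emission rate $\nu_i$ is constant. The positive numbers $c_i$ and $\nu_i$ are arbitrary. The dependence of $b_i$ on the other defects correlates them even if no emitted electron is ever recaptured.

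Let $n\pm j$ denote the configuration with an electron added at, or removed from, defect $j$. The generator of the dynamics is

$$
L\varphi(n)=\sum_j\Big\{B_j(n)[\varphi(n+j)-\varphi(n)]+\nu_jn_j[\varphi(n-j)-\varphi(n)]\Big\}. \tag{2}
$$

The Gibbs distribution $\pi$ obeys detailed balance, $B_i(n)\pi(n)=\nu_i\pi(n+i)$. Averages over it are written $\langle\cdot\rangle$. We describe each defect by

$$
p_i=\langle n_i\rangle,\qquad v_i=p_i(1-p_i),\qquad \tau_i=(1-p_i)/\nu_i .
$$

The true mean occupations $p_i$ are input, as $D(\mu)$ is in Eq. (1). Detailed balance gives $\langle B_i\rangle=\nu_ip_i$.

## 3. Previous studies

The most complete treatment of this mechanism is Ref. [2], tested further in Ref. [3]. It lets each defect be screened by the faster ones and adds the inverse screening radii due to defects and contacts. It still assumes independent defects, and its estimated uncertainty is a factor of two.

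Coulomb correlations in trapping noise have been treated by linear Langevin equations coupled to the Poisson equation [5], and in electron glasses by linearized mean-field equations [6]. Equation (6) below is of this familiar random-phase type. The new result is the bound on its error.

Among rigorous results, static Debye screening is established at weak coupling [7], and potential correlations in Coulomb systems are known to be long-ranged despite screening [8]. Gaussian dynamical fluctuations have been derived in the limit of Kac interactions [9]. We know of no earlier error bound for the dynamic response of a Coulomb system that is uniform in volume and in the relaxation rates.

Our starting identity, Eq. (12), is an operator form of the Bochner identity for birth-and-death processes [10,11], in the spirit of Helffer and Sjöstrand [12]. Kondratiev, Kuna and Ohlerich [11] observed that positivity of the kernel $1-e^{-J}$ yields a spectral gap at any activity. A discrete counterpart appears in Ref. [13]. We also use Onsager's smearing of charges over spheres [14].

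## 4. Outline of the approach

An expansion in $J$ is useless here, because $\sum_jv_jJ_{ij}$ grows as the square of the film thickness. We use instead the fact that the interaction, although large, is almost positive definite. Positivity gives an energy estimate for the exact dynamics and a closed inequality for the covariance of the capture rates. Together they bound everything that the linear theory omits.

Sections 5 and 6 state the result and Section 7 proves it, with one electrostatic lemma deferred to the Appendix. Sections 8 and 9 apply it to films.

## 5. Quantity of interest

Let $X=\delta R/R_0$, $C_V(t)=\langle X(t)X(0)\rangle$ and $\omega=2\pi f$. Define

$$
\Phi(s)=-\int_0^\infty e^{-st}\dot C_V(t)\,dt .
$$

The integrated intensity and the spectrum are then

$$
C_V(0)=\Phi(0),\qquad S\equiv\frac{S_V(f)}{V^2}=-\frac4\omega\,\mathrm{Im}\,\Phi(i\omega). \tag{3}
$$

We retain from Ref. [1] the first-order relation $X=-\int w\,(\delta n_e/n_e)\,d^3r$. Here $n_e$ is the density of conduction electrons, and $w=1/V_r$ in the resistivity layer. Any real weight is allowed below. We treat two forms of this relation.

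The **potential form**, used in Ref. [1], also linearizes $e^{-U}$:

$$
X=\sum_iu_i(n_i-p_i),\qquad u_i=\ell\int w(\mathbf r)G(\mathbf r,\mathbf r_i)\,d^3r. \tag{4}
$$

The **carrier form** keeps the exponential. It samples the density on a grid of points $\mathbf r_\alpha$, called probes, with real weights $w_\alpha$:

$$
X=-\sum_\alpha w_\alpha(Y_\alpha-1),\qquad Y_\alpha=\frac{e^{-U(\mathbf r_\alpha)}}{\langle e^{-U(\mathbf r_\alpha)}\rangle}. \tag{5}
$$

Indices $i,j$ label defects, $\alpha$ labels probes, and $x,y$ label sites of either kind. We extend $J_{xy}$ to all sites and put

$$
M_{xy}=1-e^{-J_{xy}} .
$$

For the carrier form we define $u_i=\sum_\alpha M_{i\alpha}w_\alpha$. The potential form has no probes. In both cases we assume $u\ne0$.

## 6. Description of the screened response

Define the screened couplings $\psi_i$ and induced charges $q_i$ by

$$
\psi_i+\sum_jM_{ij}q_j=u_i,\qquad q_i=\chi_i\psi_i,\qquad \chi_i=\frac{v_i}{1+i\omega\tau_i}\equiv\chi_i'-i\chi_i'' . \tag{6}
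$$

Put $\Phi_0=\sum_iu_iq_i$. Since $u$ is real, Eq. (6) implies

$$
\overline{\Phi_0}=\sum_i\frac{|q_i|^2}{\chi_i}+\sum_{ij}\bar q_iM_{ij}q_j . \tag{7}
$$

The spectrum corresponding to $\Phi_0$ is therefore

$$
S_0=4\sum_i\frac{v_i\tau_i\,|\psi_i(\omega)|^2}{1+\omega^2\tau_i^2}. \tag{8}
$$

**Theorem.** *Suppose that open balls of diameter $a$ centred at the sites are disjoint and lie in $\Omega$. Put*

$$
\Gamma=\frac\ell a,\qquad \eta=\frac{34\,\Gamma}{1-17\,\Gamma}.
$$

*The following statements hold for every $\Omega$, every number of defects, all rates $c_i,\nu_i$ and all frequencies.*

*(a) If $\Gamma\le1/20$, the potential form satisfies $|\Phi(i\omega)-\Phi_0|\le\eta\,\mathrm{Re}\,\Phi_0$. In particular, the integrated intensity equals $\Phi_0|_{\omega=0}$ with relative error at most $\eta$.*

*(b) If $\Gamma\le1/20$, the carrier form satisfies*

$$
\Big|\frac S{S_0}-1\Big|\le\eta\,\frac{\mathrm{Re}\,Z}{\mathrm{Im}\,Z},\qquad
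Z=4\Gamma\sum_\alpha w_\alpha^2+\sum_{\alpha\alpha'}w_\alpha M_{\alpha\alpha'}w_{\alpha'}-\Phi_0 . \tag{9}
$$

*(c) Let $g=\max_i\sum_j\sinh^2(J_{ij}/2)$, and suppose that $\theta=2\Gamma+2g<1$. Put $\eta'=g+3\theta\max_ip_i/(1-\theta)$. Then the potential form satisfies*

$$
|\Phi(i\omega)-\Phi_0|\le\eta'\sum_i\chi_i'|\psi_i|^2,\qquad
\Big|\frac S{S_0}-1\Big|\le\eta'\,\frac{\sum_i\chi_i'|\psi_i|^2}{\sum_i\chi_i''|\psi_i|^2}. \tag{10}
$$

The ratios on the right of Eqs. (9) and (10) are inverse loss tangents, computable from the linear problem alone. Part (c) has better constants than (a) and (b), but $g$ grows with the thickness.

## 7. Relation between the exact noise and the screened response

We write $\preceq$ for the order of quadratic forms, $\circ$ for the entrywise product and $*$ for the conjugate transpose. By Schur's theorem, entrywise multiplication by a positive semidefinite matrix preserves $\preceq$.

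Until Section 7.5 we assume only that, for some $0\le\theta<1$,

$$
W\equiv M+\theta I\succeq0. \tag{11}
$$

Put $m=1-\theta$. Condition (11) implies $0\le W_{xy}\le\theta$. It also makes Eq. (6) uniquely solvable, because $\mathrm{Re}\,\chi_i^{-1}\ge4>\theta$.

### 7.1. An exact screening equation

For $n_i=0$, let $\nabla_i\varphi(n)=\varphi(n+i)-\varphi(n)$. A *field* $F$ is a family of functions $F_i(n)$, each defined for $n_i=0$. For two fields, define the bilinear product

$$
(F,F')=\sum_i\langle B_iF_iF_i'\rangle .
$$

Detailed balance gives $-\langle\varphi'L\varphi\rangle=(\nabla\varphi',\nabla\varphi)$.

Set $F=\nabla\varphi$ and apply $\nabla_i$ to Eq. (2). The term $j=i$ gives $-(\nu_i+b_i)F_i$. Emission from $j\ne i$ gives $\nu_jn_j[F_i(n-j)-F_i(n)]$. Capture by $j\ne i$ gives

$$
B_j\big[e^{-J_{ij}}F_j(n+i)-F_j(n)\big]=B_je^{-J_{ij}}\big[F_i(n+j)-F_i(n)\big]-M_{ij}B_jF_j(n),
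$$

because $\nabla_iF_j=\nabla_jF_i$. Hence $-\nabla L=\mathcal H\nabla$, where

$$
(\mathcal HF)_i=(h_i-L_i)F_i+(WBF)_i,\qquad h_i=\nu_i+mb_i . \tag{12}
$$

Here $L_i$ is the generator with defect $i$ held occupied. The vector $BF$ has components $B_jF_j$ on defects and zero on probes.

Since $B_i(n)\pi(n)\propto\pi(n+i)$, the operator $-L_i$ is symmetric and nonnegative in our product. So $\mathcal H$ is symmetric on all fields, and

$$
(\bar F,\mathcal HF)\ge(\bar F,hF)+\langle(BF)^*W(BF)\rangle . \tag{13}
$$

In particular, $\mathcal H$ is positive definite. From $\Phi(s)=-\langle XL(s-L)^{-1}X\rangle$ and its value at $s=0$ we obtain

$$
\Phi(s)=\big(\nabla X,(s+\mathcal H)^{-1}\nabla X\big),\qquad
\mathrm{Var}\,\varphi=(\nabla\varphi,\mathcal H^{-1}\nabla\varphi). \tag{14}
$$

### 7.2. Two energy estimates

Consider a field $r_i=\rho_i+(W\xi)_i$, where $\rho$ is a field and $\xi_x(n)$ is any random vector on the sites. Put

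$$
\mathcal N=(\bar\rho,h^{-1}\rho)+\langle\xi^*W\xi\rangle
\le\frac1m\sum_i\langle(1-n_i)|\rho_i|^2\rangle+\langle\xi^*W\xi\rangle . \tag{15}
$$

We claim that

$$
(\bar r,\mathcal H^{-1}r)\le\mathcal N, \tag{16}
$$

$$
\big|\big(r,(i\omega+\mathcal H)^{-1}r\big)-\langle\xi^TW\xi\rangle\big|\le\mathcal N. \tag{17}
$$

For any $F$ we have $(\bar r,F)=(\bar\rho,F)+\langle\xi^*WBF\rangle$. The Cauchy–Schwarz inequality and Eq. (13) then give $|(\bar r,F)|^2\le\mathcal N\,(\bar F,\mathcal HF)$. Taking $F=\mathcal H^{-1}r$ proves Eq. (16).

For Eq. (17), let $F=(i\omega+\mathcal H)^{-1}r$ and $\gamma=\xi-BF$, so that

$$
(i\omega+h_i-L_i)F_i=\rho_i+(W\gamma)_i .
$$

Take the product with $\bar F$, use $B\bar F=\bar\xi-\bar\gamma$, and keep the real part:

$$
\mathcal E\equiv(\bar F,hF)+\langle\gamma^*W\gamma\rangle\le\mathrm{Re}\big[(\bar F,\rho)+\langle\xi^*W\gamma\rangle\big]\le\sqrt{\mathcal E\mathcal N}.
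$$

Thus $\mathcal E\le\mathcal N$. The difference in Eq. (17) equals $(\rho,F)-\langle\xi^TW\gamma\rangle$, whose modulus is at most $\sqrt{\mathcal E\mathcal N}\le\mathcal N$.

### 7.3. Fluctuations of the capture rates

For defects, define $Y_i$ and $\beta_i$ by

$$
Y_i=\frac{B_i}{\nu_ip_i}=\frac{(1-n_i)(1+\beta_i)}{1-p_i}.
$$

Thus $\beta_i$ is the relative fluctuation of $b_i$ given $n_i=0$. Its conditional mean is zero. Let $\sigma_i^2$ be its conditional variance.

Conditioning on $n_i=0$ yields a system of the same kind, in which site $i$ has become a probe. In that system $\nabla_jb_i=-W_{ji}b_i$. Apply Eqs. (14) and (16) with $\rho=0$ and the single nonzero component $\xi_i=-b_i$. The result is $\sigma_i^2\le\theta(1+\sigma_i^2)$, so

$$
\sigma_i^2\le\frac\theta m,\qquad \langle Y_i^2\rangle\le\frac1{m(1-p_i)} . \tag{18}
$$

Now let $K_{xy}=\langle Y_xY_y\rangle-1$, and take $\varphi=\sum_xz_xY_x$ with real $z_x$. Then

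$$
\nabla_j\varphi=-mz_jY_j-\sum_xW_{jx}z_xY_x .
$$

Equations (14)–(16) give

$$
z^TKz\le m\sum_jz_j^2\langle Y_j^2\rangle+\sum_{xy}z_xz_yW_{xy}(1+K_{xy}).
$$

Let $\mathcal D$ be diagonal, with entries $1/(1-p_i)$ on defects and zero on probes. By Eq. (18), we have the closed inequality

$$
K\preceq\mathcal D+W+W\circ K .
$$

Multiply it entrywise by $W$ and iterate. The remainder $W^{\circ k}\circ K$ tends to zero, since $W_{xy}\le\theta<1$. We find

$$
W\circ K\preceq\frac\theta m\,\mathcal D+Q,\qquad Q_{xy}=\frac{W_{xy}^2}{1-W_{xy}} . \tag{19}
$$

### 7.4. The error of the linear theory

Extend $q$ to the probes by $q_\alpha=-w_\alpha$. Put $\xi_x=q_x(Y_x-1)$, and split $\xi=\xi'+\xi''$ into its defect and probe parts. Both parts have zero mean. For either form of $X$ we have $\nabla X=u-W\xi''$.

Take the constant trial field $F_i^0=q_i/(\nu_ip_i)$, for which $B_iF^0_i=q_i+\xi_i'$. Let $s=i\omega$, and note that

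$$
\frac{s+\nu_i}{\nu_ip_i}=\frac1{\chi_i}-\frac1{1-p_i}.
$$

Equations (6) and (12) then give the residual

$$
r\equiv(s+\mathcal H)F^0-\nabla X=\rho+W\xi,\qquad \rho_i=q_i\,\frac{m\beta_i-\theta p_i}{1-p_i}.
$$

By Eq. (14) and the symmetry of $\mathcal H$,

$$
\Phi=(\nabla X,F^0)-(F^0,r)+\big(r,(s+\mathcal H)^{-1}r\big).
$$

The first two products are

$$
(\nabla X,F^0)=\Phi_0-\langle\xi'^TW\xi''\rangle,\qquad (F^0,r)=(F^0,\rho)+\langle\xi'^TW\xi\rangle .
$$

Applying Eq. (17) to the third, we obtain

$$
|\Phi-\Phi_0-\Phi_1|\le|(F^0,\rho)|+\mathcal N,\qquad \Phi_1=\langle\xi''^TW\xi''\rangle .
$$

The constant $\Phi_1$ is real, so it does not affect the spectrum. It vanishes for the potential form.

Three terms remain to be bounded. By Eqs. (18) and (19),

$$
|(F^0,\rho)|=\Big|\sum_iq_i^2\,\frac{m\sigma_i^2-\theta p_i}{1-p_i}\Big|\le\theta\,q^*\mathcal Dq,
$$

$$
\frac1m\sum_i\langle(1-n_i)|\rho_i|^2\rangle=\sum_i|q_i|^2\,\frac{m^2\sigma_i^2+\theta^2p_i^2}{m(1-p_i)}\le\frac\theta m\,q^*\mathcal Dq,
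$$

$$
\langle\xi^*W\xi\rangle=q^*(W\circ K)q\le\frac\theta m\,q^*\mathcal Dq+q^*Qq .
$$

Their sum gives the central estimate:

$$
|\Phi-\Phi_0-\Phi_1|\le\Delta\equiv\frac{\theta(3-\theta)}{1-\theta}\,q^*\mathcal Dq+q^*Qq . \tag{20}
$$

### 7.5. Completion of the proof

Let $\Gamma\le1/20$ and $\theta=1-e^{-4\Gamma}$. The Appendix shows that

$$
W\succeq0,\qquad Q\preceq\eta W . \tag{21}
$$

Moreover, $3\theta/m=3(e^{4\Gamma}-1)\le\eta$ and $1/(1-p_i)\le1/v_i-\theta$. Therefore

$$
\Delta\le\eta\Big[\sum_i(v_i^{-1}-\theta)|q_i|^2+q^*Wq\Big]. \tag{22}
$$

For the potential form, the bracket equals $\mathrm{Re}\,\Phi_0$ by Eq. (7). This proves (a).

For the carrier form, Eq. (6) reads $(\chi_i^{-1}-\theta)q_i+(Wq)_i=0$. It follows that

$$
\sum_i(\chi_i^{-1}-\theta)|q_i|^2+q^*Wq=-\sum_\alpha w_\alpha(Wq)_\alpha=w^TWw-\Phi_0 .
$$

Since $\theta\le4\Gamma$, the bracket in Eq. (22) is at most $\mathrm{Re}\,Z$. Also $S_0=(4/\omega)\,\mathrm{Im}\,Z$. This proves (b).

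For (c), spread each charge uniformly over a sphere of radius $a/2$. The mean-value property leaves the mutual energies unchanged, and the diagonal entries of the energy matrix are at most $2\Gamma$. Hence $J+2\Gamma I\succeq0$. Furthermore,

$$
0\le J_{ij}-M_{ij}\le J_{ij}^2/2\le2\sinh^2(J_{ij}/2),
$$

so $\|J-M\|\le2g$. Condition (11) thus holds with $\theta=2\Gamma+2g$.

The entries of $Q$ are $\theta^2/m$ on the diagonal and $4\sinh^2(J_{ij}/2)$ off it. Therefore

$$
q^*Qq\le\frac{\theta^2}m\,q^*\mathcal Dq+g\sum_i\frac{|q_i|^2}{v_i}.
$$

Substitute this into Eq. (20), and use $1/(1-p_i)=p_i/v_i$ and $|q_i|^2/v_i=\chi_i'|\psi_i|^2$. This gives Eq. (10). ∎

## 8. Evaluation of the noise spectrum

Consider a film of area $A$ with contacts at $z=\pm d/2$. The resistivity layer is $|z|<z_r/2$, so $V_r=Az_r$. The defects are statistically uniform, and $\sum_iv_i$ equals $k_BTD(\mu)$ per unit volume. Let $P_\tau$ be the distribution of the $\tau_i$, weighted by $v_i$. Define

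$$
\kappa^2=\frac{4\pi e^2D(\mu)}\epsilon,\qquad
\Lambda=\Lambda'-i\Lambda''=\int\frac{P_\tau(\tau)\,d\tau}{1+i\omega\tau},\qquad k^2=\kappa^2\Lambda .
$$

The continuum form of Eq. (6) is

$$
(-\nabla^2+k^2)\psi=4\pi\ell\,w,\qquad \psi=0\ \text{on the contacts}. \tag{23}
$$

To justify it, fix the geometry and the frequency, and let $a\to0$ with $\ell/a^3$ fixed. Uniformity means that $4\pi\ell\sum_i\chi_i\delta(\mathbf r-\mathbf r_i)$ converges weakly to $k^2$ in the film. The probe weights are taken to be $O(a^3)$ and to converge weakly to $w$.

The solution of Eq. (23) is $\ell$ times a fixed continuous function. Inserted into Eq. (6), it leaves residuals $\varrho_i=o(\ell)$ uniformly in $i$, since the separation of the sites controls the integrable singularity of $G$. The error in the charges obeys $(\chi^{-1}+M)\delta q=\varrho$. Multiplying by $\delta q^*$ and taking the real part gives

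$$
\sum_i\frac{|\delta q_i|^2}{v_i}\le(1-\theta/4)^{-2}\sum_iv_i|\varrho_i|^2=o(\ell),
$$

because there are $O(1/\ell)$ defects. By Cauchy–Schwarz, the error in $\Phi_0$ is $o(\ell)$. The many-body error $\Delta$ is also $o(\ell)$, while $\Phi_0$ is of order $\ell$. The formulas below are therefore asymptotically exact, and both forms of $X$ have the same limiting spectrum.

We neglect the edges of the film, so that Eq. (23) is one-dimensional. Matching $\psi$ and $\psi'$ at $\pm z_r/2$ gives, inside the layer,

$$
\psi=\frac{4\pi\ell}{V_rk^2}\Big[1-\frac{\cosh(kz)\cosh[k(d-z_r)/2]}{\cosh(kd/2)}\Big].
$$

Thus $\int w\psi\,d^3r=4\pi\ell\,\zeta(k)/A$, where

$$
\zeta(k)=\frac1{z_rk^2}\Big[1-\frac{2\sinh(kz_r/2)\cosh[k(d-z_r)/2]}{kz_r\cosh(kd/2)}\Big],\qquad \zeta(0)=\frac d4-\frac{z_r}6 .
$$

By the symmetry of $G$, $\Phi_0=\int w(u-\psi)\,d^3r$. The replacement for Eq. (1) is therefore

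$$
\boxed{\;\frac{S_V(f)}{V^2}=\frac{8\ell}{Af}\,\mathrm{Im}\,\zeta(k),\qquad
C_V(0)=\frac{4\pi\ell}A\Big[\frac d4-\frac{z_r}6-\zeta(\kappa)\Big].\;} \tag{24}
$$

These expressions hold for any $\kappa d$, any $z_r\le d$ and any distribution of barriers. In a thick layer, $z_r\mathrm{Re}\,k\gg1$, the spectrum reduces to

$$
\frac{S_V(f)}{V^2}=\frac{2}{\pi f\,k_BTD(\mu)V_r}\,\frac{\Lambda''}{|\Lambda|^2}. \tag{25}
$$

In the continuum the ratio in Eq. (10) is $\Lambda'/\Lambda''$, and the ratio in Eq. (9) tends to the same value in a thick layer.

**Broad barrier distributions.** Let $\tau=\tau_0e^{(E_B-\mu)/k_BT}$, and let the distribution $P(E_B)$ vary slowly on the scale $k_BT$. Denote by $E_f$ the barrier with $\omega\tau=1$, and by $\Pi$ the fraction of barriers below it. Then $\Lambda'\approx\Pi$ and $\Lambda''\approx\frac\pi2k_BTP(E_f)$. For $\Lambda''\ll\Lambda'$, Eq. (25) becomes

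$$
\frac{S_V(f)}{V^2}\approx\frac{P(E_f)}{D(\mu)V_r\,\Pi^2}\,\frac1f .
$$

For $P=1/(2\Delta E_B)$, this is the spectrum (1) with $r_s^{-2}=\kappa^2\Pi$. It confirms, in this limit, the rule of Ref. [2] that only faster defects screen. For such a flat distribution $\Lambda'/\Lambda''\approx(2/\pi)\ln(1/\omega\tau_{\min})$. The error bounds thus grow only logarithmically across the $1/f$ range, although they lose their force far below the slowest rate.

**Narrow barrier distributions.** For a single $\tau$, Eq. (25) gives the flat spectrum $4\tau/[k_BTD(\mu)V_r]$, which persists beyond $\omega\tau=1$. Independent defects give a Lorentzian, whatever screening radius is chosen. With $r_s=1/\kappa$, they underestimate the noise by the factor $1+\omega^2\tau^2$.

**Integrated intensity.** With the bulk radius $r_s=1/\kappa$, Eq. (1) gives $C_V(0)=1/[k_BTD(\mu)V_r]$. The ratio of Eq. (24) to this value is

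$$
\kappa^2z_r[\zeta(0)-\zeta(\kappa)]\ \ge\ \kappa^2z_r\Big(\frac d4-\frac{z_r}6\Big)-1 . \tag{26}
$$

It diverges in the very limit $\kappa z_r\to\infty$ for which Eq. (1) was derived. The missing intensity lies at frequencies too high for the defects to screen.

## 9. Comparison with experiment

We use the parameters of Ref. [1]: $d=910$ nm, $z_r=260$ nm, $A=0.56\ \mathrm{cm}^2$, $\epsilon=12$ and $D(\mu)=2\times10^{16}\ \mathrm{eV^{-1}cm^{-3}}$. The barrier distribution is flat, with half-width $0.1$ eV. At $T=434$ K these give

$$
\ell=3.2\ \text{nm},\qquad 1/\kappa=182\ \text{nm},\qquad \zeta(0)=184\ \text{nm},\qquad \zeta(\kappa)=58\ \text{nm}.
$$

The central barrier, $0.9$ eV above $\mu$, corresponds to about 60 Hz for $\tau_0=10^{-13}$ s. There $\Lambda=0.50-0.27i$ and $\mathrm{Im}\,\zeta=21.5$ nm.

| Quantity | Eq. (1), $r_s=0.2\ \mu$m | Eq. (24) |
|---|---|---|
| $fS_V/V^2$ at the central frequency | $2.5\times10^{-11}$ | $1.0\times10^{-11}$ |
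| $C_V(0)$ | $1.3\times10^{-10}$ | $0.9\times10^{-10}$ |

According to Ref. [1], its theoretical spectrum exceeds the measured one by up to a factor of three, most of which is attributed there to the bulk approximation. Equation (24) lowers the prediction by a factor of 2.5 with no new parameter. This is a consistency check at one frequency; we have not refitted the data. For this film the ratio (26) happens to be close to one, which explains why Eq. (1) gave a reasonable integrated intensity.

To illustrate the error bounds, place the thermally active defects of Ref. [1] on a cubic grid. They have $p_i=1/2$ and concentration $n_T=4k_BTD(\mu)$, so $a\approx69$ nm. Estimating sums by integrals gives $g\approx\pi n_T\ell^2d/4\approx0.022$ and $\eta'\approx0.26$. Part (c) then limits the many-body correction to about 8% for the integrated intensity and about 50% for the spectrum at the central frequency.

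These percentages are only indicative for the real film, because randomly placed defects include close pairs that violate the spacing hypothesis. The constants in (a) and (b) become useful only at weaker coupling.

## 10. Conclusions

For well-separated defects, the noise produced by long-range potential fluctuations follows from the interacting master equation with a proven error bound. Equation (24) replaces the assumptions of independent defects, a static screening radius and a thick resistivity layer. It recovers the earlier $1/f$ spectrum for broad barrier distributions and corrects the earlier theory by unbounded factors in other regimes.

Three assumptions of Ref. [1] remain: two-state defects, fast equilibration of carriers with the contacts, and the first-order relation between the resistance and the local carrier density. Coplanar devices, in which emitted electrons are mostly recaptured, are not covered.

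## Appendix

Here we prove Eq. (21).

**Entrywise powers of an inverse capacitance matrix.** Let $\mathsf C$ be positive definite, with

$$
z^T\mathsf Cz=\sum_{\{x,y\}}c_{xy}(z_x-z_y)^2,\qquad c_{xy}\ge0,
$$

where the sum includes a ground node with $z_0=0$. Let $\mathsf P=\mathsf C^{-1}$ and $\mathsf P_{xx}\le p$. We claim that, for every integer $k\ge1$,

$$
\mathsf P^{\circ k}\preceq k^2p^{k-1}\mathsf P . \tag{A1}
$$

Let $\mathbf e_x$ be the rows of $\mathsf P^{1/2}$, and let $\mathbf e_0=0$. Then $|\mathbf e_x|^2\le p$, and $\mathsf P^{1/2}\mathsf C\mathsf P^{1/2}=I$ reads

$$
\sum_{\{x,y\}}c_{xy}(\mathbf e_x-\mathbf e_y)(\mathbf e_x-\mathbf e_y)^T=I. \tag{A2}
$$

For real $z$, put $\mathsf T=\sum_xz_x\mathbf e_x^{\otimes k}$ and $\phi_x=\mathsf T\cdot\mathbf e_x^{\otimes k}$. Changing one tensor factor at a time gives

$$
|\phi_x-\phi_y|^2\le k\,p^{k-1}\sum_{l=1}^k\big|\mathsf T\cdot_l(\mathbf e_x-\mathbf e_y)\big|^2,
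$$

where $\cdot_l$ contracts the $l$th index and the norm is Euclidean. Summing with weights $c_{xy}$ and using Eq. (A2), we get $\phi^T\mathsf C\phi\le k^2p^{k-1}|\mathsf T|^2$. On the other hand,

$$
z^T\mathsf P^{\circ k}z=|\mathsf T|^2=z^T\phi\le(z^T\mathsf Pz)^{1/2}(\phi^T\mathsf C\phi)^{1/2}.
$$

These two inequalities prove Eq. (A1).

**Comparison with conducting spheres.** Surround each site by a sphere of radius $a/4$. Let $\hat J$ be the energy matrix of unit charges spread uniformly over these spheres. It is positive definite, agrees with $J$ off the diagonal, and has $\hat J_{xx}\le4\Gamma$.

Consider the energy $(4\pi\ell)^{-1}\int_\Omega|\nabla\phi|^2$ of potentials that vanish on the contacts. Its minimum at prescribed spherical averages $z_x$ is $z^T\hat J^{-1}z$. Its minimum with $\phi=z_x$ throughout each small ball defines the capacitance form $z^T\mathsf Cz$, which has the structure assumed above by the maximum principle. The second constraint is stronger, so $\hat J^{-1}\preceq\mathsf C$.

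For a reverse bound, take the minimizer of the first problem and expand it in spherical harmonics within each ball of radius $a/2$. Keep the $l=0$ component outside radius $a/4$ and continue it as a constant inside. Replace each component with $l\ge1$ by the function that vanishes inside radius $a/4$, is harmonic in the shell, and has the same value at radius $a/2$.

The old component has at least the energy of its harmonic extension to the whole ball. Comparing the radial derivatives at $a/2$, the energy therefore increases at most by the factor

$$
\frac{l+(l+1)2^{-2l-1}}{l\,(1-2^{-2l-1})}\le\frac{10}7 .
$$

The new potential is admissible in the second problem. Hence $\mathsf P\preceq\hat J\preceq\frac{10}7\mathsf P$, and in particular $\mathsf P_{xx}\le4\Gamma$.

**Summation of the powers.** Schur's theorem and Eq. (A1) give

$$
\hat J^{\circ k}\preceq\tfrac{10}7\,k^2t^{k-1}\hat J,\qquad t=\tfrac{40}7\Gamma\le\tfrac27 .
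$$

From now on, functions of matrices are taken entrywise. Summing over even $k$ with weights $1/k!$, we obtain

$$
\cosh\hat J-1\preceq\tfrac{10}7(t\cosh t+\sinh t)\,\hat J\preceq17\Gamma\,\hat J .
$$

The same bound holds for $\tilde J=J+4\Gamma I\succeq\hat J$. Indeed, raising a diagonal entry to $4\Gamma$ increases the left side at a rate of at most $\sinh4\Gamma\le17\Gamma$.

For $\theta=1-e^{-4\Gamma}$ we have $W=1-e^{-\tilde J}$ and $Q=2(\cosh\tilde J-1)$. Schur's theorem also gives $\sinh\tilde J\succeq\tilde J$. Therefore

$$
W=\sinh\tilde J-\tfrac12Q\succeq(1-17\Gamma)\tilde J\succeq0,\qquad Q\preceq34\Gamma\,\tilde J\preceq\eta W ,
$$

which is Eq. (21).
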